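\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\p{\mathbb{P}}
\newcommand\T{\mathbb{T}}
\newcommand\F{\mathcal{F}}
\newcommand\A{\mathcal{A}}
\newcommand\one{\mathbf{1}}
\newcommand\ve{\varepsilon}
\newcommand\la{\lambda}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\inte}{int}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The fundamental theorem of asset pricing and\\ the super-replication theorem without efficient friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider finitely many assets with c\`adl\`ag prices and an arbitrary matrix of proportional transaction costs, so that some exchanges may be free while others are costly. We show that there is no free lunch with vanishing risk for arbitrarily small costs if and only if there are consistent price systems for arbitrarily small costs. The super-replication theorem then holds, with attainment. We also prove a num\'eraire-based version of the latter. When all costs vanish, one recovers the theorem of Delbaen and Schachermayer for bounded processes.

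We then ask when one strictly consistent price system suffices for the super-replication theorem, as it does in discrete time. This is the case precisely when the free exchanges form at most one non-trivial bloc of assets. For every other cost matrix there is a market with a duality gap.
\end{abstract}

\section{Introduction}

The theory of frictionless markets rests on two results of F.~Delbaen and W.~Schachermayer \cite{DS94}. A bounded semimartingale admits no free lunch with vanishing risk if and only if it has an equivalent martingale measure. In that case the cheapest super-replication of a claim costs the supremum of its expectations under these measures.

Under proportional transaction costs, martingale measures give way to the consistent price systems of E.~Jouini and H.~Kallal \cite{JK95}. The super-replication theorem for Y.~Kabanov's multi-asset model \cite{K99} was proved in \cite{KS02} for continuous prices and by L.~Campi and W.~Schachermayer \cite{CS06} for c\`adl\`ag prices. Our starting point is Schachermayer's paper \cite{S14}. It treats one stock, assumes consistent price systems for arbitrarily small costs, and gives a num\'eraire-free and a num\'eraire-based version. The fundamental theorem was proved for small costs and continuous prices in \cite{GRS10} and \cite{GK12}. For a fixed spread it was proved in \cite{GLR12} (one asset with jumps) and \cite{BLT14} (a continuum of assets with continuous prices).

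These theorems assume {\it efficient friction}: every round trip between two assets is costly. They therefore do not contain the frictionless theory. Neither theory covers a market of liquid stocks and illiquid options, or two liquid markets separated by a costly currency exchange. The proofs do not combine either. With efficient friction, compactness comes from a bound on the trading volume. Without friction, it comes from the freedom to switch between strategies at no cost. A mixed market has neither property.

In discrete time efficient friction was removed in \cite{S04}. In continuous time C.~K\"uhn \cite{Ku25}, building on \cite{KM22}, has unified the two theories for a single risky asset. The purpose of this paper is to remove efficient friction for any number of assets and any cost matrix.

\medskip
Let $S=(S^1,\dots,S^d)$ be the prices. One unit of asset $j$ costs $(1+\la^{ij})S^j/S^i$ units of asset $i$. The {\it cost matrix} $\Lambda=(\la^{ij})$ is constant and non-negative, with $\la^{ii}=0$ and $1+\la^{ij}\le(1+\la^{ih})(1+\la^{hj})$. The relation $\la^{ij}=\la^{ji}=0$ divides the assets into {\it blocs}\footnote{Efficient friction means that all blocs are singletons. A frictionless market has one bloc.} $I_1,\dots,I_m$. The coefficients depend only on the blocs, and we write $\la^{kl}$ for blocs $k,l$. Put
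\[
p^k=\sum_{i\in I_k}S^i,\qquad X^i=S^i/p^k\quad(i\in I_k).
\]
A position is a vector $v\in\R^m$, where $v^k$ is the value of the holdings in bloc $k$, counted in baskets containing one unit of each asset of $I_k$. Thus $\one=(1,\dots,1)$ stands for one unit of every asset. A strategy uses arbitrary stochastic integrals with respect to $X$ inside each bloc, and transfers of finite variation between the blocs. We write $\xi\succeq\xi'$ if the difference is solvent at time $T$. Precise definitions follow in Section 2.

\begin{definition}
A {\rm consistent price system} is a $(0,\infty)^m$-valued martingale $Z$ such that $Z^l/p^l\le(1+\la^{kl})Z^k/p^k$ for all $k,l$, and $Z^kX^i$ is a martingale for all $k$ and $i\in I_k$. It is {\rm strictly} consistent if, for $k\ne l$, the inequalities are strict at all times, also for the left limits.

Call asset $1\in I_1$ the bond. For a {\rm consistent local price system}, $Z^1X^1$ has to be a martingale, while $Z$ and the other $Z^kX^i$ need only be local martingales.
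\end{definition}

The $d$-dimensional process $(Z^kX^i)$ is a consistent price system in the usual sense of \cite{S04}. In the next three theorems the blocs are fixed.

\begin{theorem}[fundamental theorem]\label{ftap}
The following assertions are equivalent.
\begin{itemize}
\item[(i)] For every cost matrix with the given blocs there is no free lunch with vanishing risk.
\item[(ii)] For every cost matrix with the given blocs there is a consistent price system.
\end{itemize}
\end{theorem}

\begin{theorem}[num\'eraire-free super-replication]\label{nf}
Assume the conditions of Theorem \ref{ftap} and fix a cost matrix with the given blocs. Let $x\in\R^m$, and let $\xi\in L^0(\R^m)$ satisfy $\xi\succeq-M\one$ for some constant $M$. The following assertions are equivalent.
\begin{itemize}
\item[(i)] There is an admissible strategy $v$ starting from $x$ with $v_T=\xi$.
\item[(ii)] $\E\ip{Z_T}{\xi}\le\ip{Z_0}{x}$ for every consistent price system $Z$.
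\end{itemize}
\end{theorem}

\begin{theorem}[num\'eraire-based super-replication]\label{nb}
Assume that every cost matrix with the given blocs admits a consistent local price system, and fix one such matrix. Let $\beta=X^1e_1$ be the portfolio consisting of one bond. Let $x\in\R^m$ and $\xi\succeq-M\beta_T$ for some constant $M$. The following assertions are equivalent.
\begin{itemize}
\item[(i)] There is a strategy $v$ starting from $x$ with $v_T=\xi$, such that $v+M'\beta$ is solvent for some constant $M'$.
\item[(ii)] $\E\ip{Z_T}{\xi}\le\ip{Z_0}{x}$ for every consistent local price system $Z$.
\end{itemize}
\end{theorem}

For $d=m=2$, Theorems \ref{nf} and \ref{nb} give the two theorems of \cite{S14}. For $m=1$, Theorems \ref{ftap} and \ref{nf} give the results of \cite{DS94} for bounded processes, in the num\'eraire-free form of J.~Yan \cite{Y98}. Our proofs do not use these special cases.

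Is it necessary to make an assumption on all small costs? In discrete time \cite{S04}, and under efficient friction \cite{CS06}, one strictly consistent price system is enough. In general the answer depends on the cost matrix.

\begin{theorem}[classification]\label{class}
For a cost matrix $\Lambda$ the following assertions are equivalent.
\begin{itemize}
\item[(i)] At most one bloc contains more than one asset.
\item[(ii)] Whenever $S$ admits a strictly consistent price system for $\Lambda$, the equivalence of Theorem \ref{nf} holds for weakly admissible strategies.
\end{itemize}
If (i) fails, there are a process $S$ admitting a strictly consistent price system, $x\in\R^m$ and $\gamma>0$ with the following property. We have $\ip{Z_0}{x}\ge0$ for every consistent price system, yet no strategy starting from $x+\gamma\one$, admissible or not, is solvent at time $T$.
\end{theorem}

Weak admissibility is the notion used in \cite{CS06}. The counterexample also shows that the fundamental theorem of \cite{S04}, based on robust no-arbitrage at a fixed cost, fails in continuous time. We do not treat spreads that open and close over time, as \cite{Ku25} does for one risky asset. Theorem \ref{nf} is false for general time-dependent coefficients (Remark \ref{rem}).

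The main step is the closedness result of Section 3. The gains in different blocs may be large and offset each other, so that they cannot be treated one at a time. We instead test a portfolio against a family of supermartingale deflators, obtained by rescaling the blocs, and identify the limit through these tests.

Several ingredients come from earlier work. Rescaling to pass from terminal to intermediate solvency goes back to \cite{S13}. Supporting prices are obtained by the Hahn--Banach and Yosida--Hewitt theorems, as is customary in von Neumann--Gale models (see \cite{ES06}). Limits of supermartingales are handled in the spirit of \cite{Kr96}, \cite{DS99} and \cite{CzS16}. Section 5 follows the stopping and pasting argument of \cite{S14}.

\section{Definitions and Notations}

We fix a filtered probability space $(\Omega,\F_T,(\F_t)_{0\le t\le T},\p)$ satisfying the usual conditions, with $\F_0$ trivial. The process $S$ is adapted and c\`adl\`ag, and all $S^i$ and $S^i_-$ are strictly positive. Only price ratios matter, so we may assume $\sum_iS^i=1$. Throughout, {\it $X$ is a semimartingale}, which is necessary for the existence of a consistent price system. No such assumption is made on $p$.

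Products and quotients of vectors are taken componentwise, $|\cdot|$ is the maximum norm, and $e_k$ are the unit vectors. We put $\T=(\mathbb Q\cap[0,T])\cup\{T\}$. The cost matrix is encoded by the closed convex cone
\[
C=\{a\in\R^m_+ : a^l\le(1+\la^{kl})a^k\ \text{for all }k,l\}.
\]
Its non-zero elements are strictly positive. Its interior is non-empty, as it contains the vector with components $a^k=\sum_l(1+\la^{lk})$. The {\it solvency cone} is
\[
K_t=\{\zeta\in\R^m:\ip{ap_t}{\zeta}\ge0\ \text{for all }a\in C\},\qquad\text{with dual cone}\quad K_t^*=p_tC.
\]
The cone $K_{t-}$ is defined with $p_{t-}$. We write $C_\ve$ and $K^\ve_t$ when $\la^{kl}=\ve$ for all $k\ne l$.

Let $H$ be a $d$-dimensional predictable process such that, for each $k$, $H^{(k)}=(H^i)_{i\in I_k}$ is integrable in the vector sense with respect to $X^{(k)}=(X^i)_{i\in I_k}$. Then $H\bullet X$ denotes the $\R^m$-valued process of the $m$ integrals $H^{(k)}\cdot X^{(k)}$, and $H\Delta X$ denotes its jumps.

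\begin{definition}
A {\rm strategy} starting from $x\in\R^m$ is a process
\[
v=x+H\bullet X+A+B,
\]
where $A,B$ are adapted c\`adl\`ag processes of finite variation, $A$ is predictable, $A_0=B_{0-}=0$, and
\[
\frac{dA}{d\Var A}(t)\in-K_{t-},\qquad\frac{dB}{d\Var B}(t)\in-K_t
\]
almost everywhere for the respective variation measures. The strategy is
\begin{itemize}
\item {\rm solvent} if $v_t\in K_t$ for all $t$;
\item {\rm admissible} if $v+M\one$ is solvent for some constant $M$;
\item {\rm weakly admissible} if, for some constant $M$, we have $\ip{Z}{v+M\one}\ge0$ for all consistent price systems $Z$.
\end{itemize}
\end{definition}

The jumps of $A$ are transfers made just before a price move, and those of $B$ are made just after it. The predictable process $A+B_-$ is a self-financing process in the sense of \cite{CS06} and \cite{S14}. Any solvent position may be thrown away.

\begin{definition}
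There is {\rm no free lunch with vanishing risk (NFLVR)} if the following holds. Whenever admissible strategies $v^n$ start from $0$ and end at $v^n_T=f_n\one$ with $f_n\ge-1/n$, we have $f_n\to0$ in probability.
\end{definition}

We often rescale the blocs. If $a\in\inte C$, then for all small $\ve$
\begin{equation}\label{scale}
aC_\ve\setminus\{0\}\subseteq\inte C.
\end{equation}
In this case $v\mapsto av$ maps strategies for $C$ to strategies for $C_\ve$, and preserves solvency and admissibility.

Three standard facts are used without further mention.
\begin{itemize}
\item Every sequence of non-negative measurable functions has forward convex combinations converging almost everywhere in $[0,\infty]$ (\cite{DS94}, Lemma A1.1). Hence an $L^1$-bounded sequence has such combinations with a finite limit. When we {\it pass to convex combinations} we keep the notation, and treat countably many sequences by diagonalisation.
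\item A $\sigma$-martingale bounded below by an integrable random variable is a local martingale and a supermartingale \cite{AS94}.
\item Let predictable sets $D_j$ increase to $\Omega\times[0,T]$. If each $1_{D_j}H$ is bounded and $(1_{D_j}H)\cdot X=1_{D_j}\cdot\Xi$ for a semimartingale $\Xi$ with $\Xi_0=0$, then $H$ is $X$-integrable and $H\cdot X=\Xi$ (\cite{Ka04}, Lemma 2.2).
\end{itemize}

Let $Z$ be a $K^*$-valued semimartingale and $v$ a strategy. Put $w=v_-+\Delta A$ and $\widetilde X^i=Z^k_-\cdot X^i+[Z^k,X^i]$ for $i\in I_k$. Integration by parts, together with $[Z^k,A^k]=\Delta A^k\cdot Z^k$, gives
\begin{equation}\label{ibp}
\ip{Z}{v}=\ip{Z_0}{x}+\int w\,dZ+\int H\,d\widetilde X-\Theta,
\qquad \Theta=-\int\ip{Z_-}{dA}-\int_{[0,\cdot]}\ip{Z}{dB}.
\end{equation}
The cost process $\Theta$ is non-negative and non-decreasing. If $Z$ is a consistent local price system, then $Z$ and $\widetilde X$ are local martingales, and we obtain the following.

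\begin{lemma}\label{easy}
If $Z$ is a consistent local price system and $\ip Zv\ge0$, then $\ip Zv$ is a supermartingale and $\E[\ip{Z_T}{v_T}+\Theta_T]\le\ip{Z_0}{x}$.
\end{lemma}

Apply this to $v+M\one$ or $v+M'\beta$. It yields (i) $\Rightarrow$ (ii) in Theorems \ref{nf} and \ref{nb}, the former also for weakly admissible strategies. It also yields (ii) $\Rightarrow$ (i) in Theorem \ref{ftap}, since $\E[f_n\ip{Z_T}{\one}]\le0$ and $f_n\ge-1/n$ force $f_n\to0$ in probability.

\section{Closedness in measure}

A {\it deflator} for $C$ is an adapted c\`adl\`ag process $Y$ with $Y_t\in K^*_t\setminus\{0\}$, such that $\ip Yv$ is a supermartingale for every solvent strategy $v$. Its components are strictly positive supermartingales, so $1/Y$ has bounded paths. Every consistent local price system is a deflator.

\begin{lemma}\label{defl}
If NFLVR holds for $C$, there is a deflator for $C$.
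\end{lemma}

\begin{proof}
Let $\mathcal G$ be the set of $f\ge0$ such that $f\one$ is the terminal value of a solvent strategy starting from $\one$. It is convex. It is bounded in probability, for otherwise suitable strategies $(v^n-\one)/n$ would violate NFLVR. Hence there is a bounded $\eta>0$ with $\E[\eta f]\le1$ for all $f\in\mathcal G$ (\cite{BS99}, Lemma 2.3).

Consider finitely supported families $y=(y_t)_{t\in\T}$ with $y_t\in L^\infty(\F_t;\R^m)$, normed by $\|y\|=\sum_t\|y_t\|_\infty$. Write $\zeta^{[t]}$ for the family whose only entry is $\zeta$ at time $t$. Let $\mathcal C$ be the cone of finite sums of families $\zeta^{[s]}-\zeta'^{[t]}$, where $s\le t$ and some strategy, solvent on $[s,t]$, leads from $\zeta$ at time $s$ to $\zeta'$ at time $t$. Define
\[
\Phi(y)=\sup\{\E[\eta f]: f\in L^\infty_+,\ y-(f\one)^{[T]}\in\mathcal C\}.
\]
This functional is superlinear on the convex cone where the supremum is over a non-empty set.

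We claim that $\Phi(y)\le\|y\|$. Let $y-(f\one)^{[T]}$ be a sum of families as above, with strategies $v^i$ on $[s_i,t_i]$. Consider
\[
v_r=\Big(\|y\|\one-\sum_{t\le r}y_t\Big)+\sum_iv^i_r1_{[s_i,t_i)}(r)+f\one1_{\{r=T\}}.
\]
At each date the amounts inserted and removed cancel, so $v$ is a strategy starting from $\|y\|\one$. The bracket is non-negative, so $v$ is solvent and $v_T\succeq f\one$. This proves the claim.

By the Hahn--Banach theorem there is a linear functional $\ell$ with $\Phi\le\ell\le\|\cdot\|$. It is non-negative on $\mathcal C$, and $\ell((f\one)^{[T]})\ge\E[\eta f]$ for $f\in L^\infty_+$. By the Yosida--Hewitt decomposition \cite{YH52} there are $\bar Y_t\in L^1(\F_t;\R^m_+)$ and $\F_t$-measurable sets $\Omega^j_t\uparrow\Omega$ such that $\ell(\zeta^{[t]})=\E\ip{\bar Y_t}{\zeta}$ whenever $\zeta$ vanishes outside some $\Omega^j_t$. Therefore $\bar Y_t\in K_t^*$ and $\ip{\bar Y_T}{\one}\ge\eta$.

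Let $v$ be solvent and $s<t$ in $\T$. Take $F\in\F_s$ with $F\subseteq\Omega^j_s\cap\{|v_s|\le j\}$, and put $F'=F\cap\Omega^n_t\cap\{|v_t|\le n\}$. Following $v$ on $F$ and discarding $v_t$ on $F\setminus F'$ gives
\[
\E[1_F\ip{\bar Y_s}{v_s}]\ge\E[1_{F'}\ip{\bar Y_t}{v_t}].
\]
Letting $n$ and $j$ tend to infinity, we see that $\ip{\bar Y}{v}$ is a non-negative supermartingale on $\T$. In particular, so is each $\bar Y^k$. Define $Y_t=\bar Y_{t+}$ for $t<T$ and $Y_T=\bar Y_T$. Then $Y$ is $K^*$-valued, and $\ip Yv$ is a supermartingale for every solvent $v$. Since $Y_T$ is strictly positive, so is $Y$.
\end{proof}

For the rest of this section we assume that {\it for every $\ve>0$ there is a deflator for $C_\ve$}.

\begin{lemma}\label{vol}
There is a random variable $\eta>0$ such that every solvent strategy for $C$ satisfies $\E[\eta(\Var_TA+\Var_TB)]\le|x|$.
\end{lemma}

\begin{proof}
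Take $a,\ve$ as in \eqref{scale} and a deflator $Y$ for $C_\ve$. By compactness there is $\delta>0$ such that $\ip{ab}{p_t\zeta}\le-\delta|p_t\zeta|$ whenever $\zeta\in-K_t$, $b\in C_\ve$ and $|b|=1$. Hence $a\zeta+\delta|p_t\zeta|\one\in-K^\ve_t$, and likewise for left limits. With $\Psi=\int|p_-\,dA|+\int|p\,dB|$, the process $av+\delta\Psi\one$ is thus a solvent strategy for $C_\ve$. It follows that $\delta\,\E[\ip{Y_T}{\one}\Psi_T]\le\ip{Y_0}{ax}$. Finally, $\inf_{t,k}p_t^k>0$.
\end{proof}

\begin{theorem}\label{closed}
Every sequence of solvent strategies for $C$ starting from $x$ has forward convex combinations whose terminal values converge almost surely to the terminal value of a solvent strategy starting from $x$.
\end{theorem}

\begin{proof}
Write $v^n=x+H^n\bullet X+A^n+B^n$. For each integer $q\ge1$ fix a deflator $Y^{(q)}$ for $C_{1/q}$. A {\it test} is a process $Z=aY^{(q)}$ with $a\in\mathbb Q^m\cap\inte C$ and $aC_{1/q}\subseteq C$. There are countably many tests, and each is a deflator for $C$.

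The direction of $Y^{(q)}_t$ tends to that of $p_t$ as $q\to\infty$. Therefore
\begin{equation}\label{dense}
\ip{Z_t}{\zeta}\le0\ \text{ for all tests }Z\quad\Longrightarrow\quad\zeta\in-K_t,
\end{equation}
and likewise for left limits. Fix $m$ tests $a_1Y,\dots,a_mY$ with the same $Y$ and linearly independent $a_i$, and call them {\it basic}. Each $Y^k\zeta^k$ is a fixed linear combination of the numbers $\ip{a_iY}{\zeta}$.

Given a test $Z$, we write $U^n=\ip{Z}{v^n}$. This is a non-negative supermartingale with $U^n_0\le\ip{Z_0}{x}$.

\medskip
{\it Step 1: the limiting portfolio.}
Pass to convex combinations such that $U^n_r$ converges for all $r\in\T$ and all basic tests. Then $v^n_r$ converges to some $\bar v_r\in K_r$. By Lemma \ref{lim}, the process given by $v_t=\bar v_{t+}$ for $t<T$ and $v_T=\bar v_T$ is c\`adl\`ag, and $U=\ip Zv$ is a supermartingale for every test. So $v$ is a semimartingale with $v_t\in K_t$. Also $U_0\le\ip{Z_0}{x}$, whence $v_0-x\in-K_0$ by \eqref{dense}. It remains to show that $v$ is a strategy.

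Choose a finite measure $\mu$ on the predictable subsets of $\Omega\times(0,T]$ such that $\mu(E)=0$ implies $1_E\cdot X=0$ and $1_E\cdot v=0$. For instance, split each component of $X$ and $v$ into a local martingale and a process of finite variation. Add up the resulting quadratic variations and variations, and take expectations with a strictly positive weight that makes the sum integrable.

\medskip
{\it Step 2: the predictable transfers.}
Pass to convex combinations such that, for the basic tests, the non-negative processes $U^n_-$ and $-\ip{Z_-}{\Delta A^n}$ converge $\mu$-a.e. The limits are finite. For the first sequence this follows from Lemma \ref{lim}. For the second it follows from $\liminf_n\Var_TA^n<\infty$, a consequence of Lemma \ref{vol}. Hence, on a predictable set $E$ of full $\mu$-measure, the limits
\[
u=\lim_nv^n_-,\qquad\zeta=\lim_n\Delta A^n
\]
exist. We have $\zeta_t\in-K_{t-}$, and $\sum_t1_E|\zeta_t|<\infty$ by Fatou's lemma.

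By Lemma \ref{lim}, every test satisfies
\[
0\le\ip{Z_-}{v_--u}\le U_--{}^pU\qquad\text{on }E,
\]
where ${}^pU$ is the predictable projection. The right-hand side is the jump of the increasing process in the Doob--Meyer decomposition of $U$, and so is summable. Thus $u_t-v_{t-}\in-K_{t-}$ on $E$ by \eqref{dense}, and the basic tests show that $\sum_t1_E|u_t-v_{t-}|<\infty$. Define
\[
A_t=\sum_{0<s\le t}1_E(s)\,(u_s-v_{s-}+\zeta_s).
\]
This is a predictable process of finite variation with increments in $-K_-$. On $E$ we have
\begin{equation}\label{wn}
w^n:=v^n_-+\Delta A^n\longrightarrow w:=v_-+\Delta A.
\end{equation}
Further passages to convex combinations do not affect these limits.

\medskip
{\it Step 3: the integrands.}
Let $E_j$ be the subset of $E$ on which $\sup_nU^n_-\le j$ for all basic tests. These sets increase to $E$. Put $\psi(y)=e^{-y}-1+y$. It\^o's formula for $e^{-U^n}$, the supermartingale property and localisation give
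\[
\E\Big[\tfrac12\int_0^T e^{-U^n_-}\,d[U^n]^c+\sum_te^{-U^n_{t-}}\psi(\Delta U^n_t)\Big]\le1.
\]
As $\psi(y)\ge c\min(y^2,|y|)$ for some $c>0$, we obtain for the basic tests
\begin{equation}\label{h1}
\sup_n\E\big[[1_{E_j}\cdot U^n]_T^{1/2}\big]<\infty.
\end{equation}
The process $L=Y^kv^{n,k}$ is a fixed linear combination of the basic $U^n$. Moreover, $v^{n,k}=L/Y^k$ has jumps $\Delta L/Y^k+L_-\Delta(1/Y^k)$, and its continuous martingale part splits in the same way. So there is a finite random variable $\Xi$, independent of $n$ and $j$, such that
\begin{equation}\label{qv}
\big[(1_{E_j}H^{n,(k)})\cdot X^{(k)}\big]_T^{1/2}\le\Xi\Big(j+\sum_{\rm basic}[1_{E_j}\cdot U^n]_T^{1/2}\Big)+\Var_TA^n+\Var_TB^n.
\end{equation}

Choose a random variable $\eta'>0$ so small that $\eta'\sum_i[X^i]_T$ is integrable, $\eta'\Xi\sum_i[X^i]_T^{1/2}\le1$, and $\eta'\sum_i[X^i]_T^{1/2}\le\eta$, with $\eta$ from Lemma \ref{vol}. Let $\Gamma$ be the predictable, positive semidefinite, block diagonal matrix whose $k$-th block is the density with respect to $\mu$ of the measure
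\[
F\longmapsto\E\Big[\eta'\int1_F\,d[X^{(k)},X^{(k)}]\Big].
\]
The Kunita--Watanabe inequality, \eqref{h1}, \eqref{qv} and Lemma \ref{vol} yield
\begin{equation}\label{gam}
\sup_n\int_{E_j}|\Gamma H^n|\,d\mu<\infty\qquad\text{for every }j.
\end{equation}

If $G$ is bounded and predictable with $\Gamma G=0$, then $G\bullet X=0$. Indeed, $g=G^{(k)}\cdot X^{(k)}$ has zero quadratic variation, so it is continuous and of finite variation. Multiplying $G^{(k)}$ by a predictable sign, we see that $\Var(g)e_k$ is a solvent strategy starting from $0$. It vanishes because there is a deflator.

We may therefore replace $H^n$ by its orthogonal projection onto the range of $\Gamma$ without changing $H^n\bullet X$. By \eqref{gam} we may pass to convex combinations such that $\Gamma H^n$, and hence $H^n$, converges $\mu$-a.e. Let $D\subseteq E$ be the predictable set on which $H^n$ converges. Let $H$ be the limit on $D$, and $H=0$ elsewhere. Replace $A$ by $1_D\cdot A$. The sets
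\[
D_j=D\cap\Big\{\sup_n(|H^n|+|w^n|)\le j\Big\}
\]
increase to $D$, which has full $\mu$-measure.

\medskip
{\it Step 4: the remainder on $D_j$.}
Define
\[
R^j=1_{D_j}\cdot(v-A)-(1_{D_j}H)\bullet X.
\]
We show that $R^j$ has finite variation and increments in $-K$. Fix a test $Z$. By \eqref{ibp}, the process $G^n-1_{D_j}\cdot U^n$ is non-decreasing, where
\[
G^n=\int1_{D_j}w^n\,dZ+\int1_{D_j}H^n\,d\widetilde X.
\]
By \eqref{wn} and dominated convergence, $G^n$ converges uniformly in probability to the process $G$ formed in the same way from $w$ and $H$. Since $X$ is bounded, $|\Delta G^n|$ is at most a constant times $\ip{Z+Z_-}{\one}$. Lemma \ref{key} now shows that $G-1_{D_j}\cdot U$ is non-decreasing.

On the other hand, the computation leading to \eqref{ibp} gives
\[
1_{D_j}\cdot U=G+\int1_{D_j}\ip{Z_-}{dA}+J,\qquad J=\sum_k\big(Z^k_-\cdot R^{j,k}+[Z^k,R^{j,k}]\big).
\]
Hence $J$ has finite variation. Its continuous part is non-increasing, because $A$ is a sum of jumps. As to its jumps, we have $U^n\le\ip{Z}{w^n+H^n\Delta X}$, and $U\le\liminf_nU^n$ by Lemma \ref{lim}. Therefore
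\[
\Delta J=1_{D_j}\ip{Z}{v-w-H\Delta X}\le0.
\]
So $J$ is non-increasing.

Applied to the basic tests, this shows that each $Y^k_-\cdot R^{j,k}$, and hence $R^j$, has finite variation. For an arbitrary test it then says that $J=\int\ip{Z}{dR^j}$ is non-increasing. By \eqref{dense}, $dR^j/d\Var R^j\in-K$.

\medskip
{\it Step 5: removing the localisation.}
By Step 4, the process
\[
\hat v^j:=1_{D_j}\cdot v=(1_{D_j}H)\bullet X+1_{D_j}\cdot A+R^j
\]
is a strategy starting from $0$. It converges to $v-v_0$ uniformly in probability. For $M>|v_0|$ put
\[
\rho=\rho_{j,M}=\inf\{t:|\hat v^j_t|\vee|v_t|>M\}.
\]
Then $\sup_j\p[\rho_{j,M}<\infty]\to0$ as $M\to\infty$.

The strategy $\hat v^j+2M\one$ is non-negative before $\rho$. At time $\rho$ it either does not jump, or it equals $v_\rho+(\hat v^j_{\rho-}-v_{\rho-}+2M\one)$. In both cases it is solvent there. Discarding the position at $\rho$ gives a solvent strategy, and Lemma \ref{vol} yields
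\[
\E[\eta\Var_T(R^j)1_{\{\rho=\infty\}}]\le2M.
\]
Thus $(\Var_TR^j)_j$ is bounded in probability. Since $R^j=1_{D_j}\cdot R^{j+1}$, the processes $R^j$ converge in variation to a process $R$ with increments in $-K$, and $R^j=1_{D_j}\cdot R$.

The semimartingale $v-v_0-A-R$ does not charge the complement of $D$, and its restriction to $D_j$ is $(1_{D_j}H)\bullet X$. Hence $H$ is integrable in each bloc, and
\[
v=x+H\bullet X+A+(v_0-x+R).\qedhere
\]
\end{proof}

\section{The proof of Theorems \ref{ftap} and \ref{nf}}

\begin{lemma}\label{ltg}
Suppose NFLVR holds for every $C_\ve$. Then every admissible strategy for $C$ with $v_T\in K_T$ is solvent.
\end{lemma}

\begin{proof}
Otherwise, by right-continuity, $\p[v_t\notin K_t]>0$ for some $t<T$. Then there is a rational $a\in\inte C$ with $\p[\ip{ap_t}{v_t}<0]>0$. For small $\ve,\delta>0$, the inclusion \eqref{scale} holds and the event $F=\{av_t+\delta\one\in-K^\ve_t\}$ has positive probability. So $(av+\delta\one)1_F1_{[t,T]}$ is an admissible strategy for $C_\ve$ starting from $0$. Its terminal value dominates $\delta1_F\one$, contradicting NFLVR.
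\end{proof}

Let $\A$ be the cone of terminal values of admissible strategies starting from $0$. It is called {\it Fatou-closed} if $\xi\in\A$ whenever $\xi_n\in\A$, $\xi_n\succeq-M\one$ for a constant $M$, and $\xi_n\to\xi$ almost surely. The next lemma is the usual separation argument.

\begin{lemma}\label{sep}
Suppose that $\A$ is Fatou-closed.
\begin{itemize}
\item[(a)] If NFLVR holds, there is a consistent price system.
\item[(b)] If there is a consistent price system, then $\A$ contains every $\xi$ which dominates a constant multiple of $-\one$ and satisfies $\E\ip{Z_T}{\xi}\le0$ for all consistent price systems.
\end{itemize}
Part (b) remains true if $\A$ is formed with weakly admissible strategies.
\end{lemma}

\begin{proof}
By the Krein--\v Smulian theorem, $\A\cap L^\infty$ is weak-star closed. It contains $-L^\infty_+$. Let $Z_T\in L^1(\R^m_+)$ belong to its polar, and let $Z_t=\E[Z_T|\F_t]$. Testing with bounded transfers at time $t$ gives $Z_t\in K_t^*$. Testing with $\pm1_F(X^i_t-X^i_s)e_k$, for $s<t$, $F\in\F_s$ and $i\in I_k$, shows that $Z^kX^i$ is a martingale. So $Z$ is a consistent price system as soon as $Z_T$ is strictly positive.

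(a) A non-zero element of $L^\infty_+$ dominates $f\one$ for some non-zero $f\ge0$. By NFLVR, $\A$ therefore meets $L^\infty_+$ only in $0$. The Kreps--Yan theorem (see \cite{DS06}, Section 5.2), applied on $\Omega\times\{1,\dots,m\}$, provides a strictly positive element of the polar.

(b) Let $\xi\succeq-M\one$ and put $\xi_n=\xi1_{\{|\xi|\le n\}}-M\one1_{\{|\xi|>n\}}\preceq\xi$. Let $Z$ belong to the polar and let $\check Z$ be a consistent price system. Then $Z+\theta\check Z$ is a consistent price system for every $\theta>0$. Letting $\theta\to0$ gives $\E\ip{Z_T}{\xi_n}\le0$. Hence $\xi_n\in\A$ by the bipolar theorem, and $\xi\in\A$ by Fatou-closedness.
\end{proof}

\noindent{\bf Proof of Theorems \ref{ftap} and \ref{nf}.}
The easy implications were shown after Lemma \ref{easy}. Assume (i) of Theorem \ref{ftap} and fix a cost matrix with the given blocs. By Lemma \ref{defl} there are deflators for all $C_\ve$.

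Let $v^n$ be admissible strategies starting from $0$ with $v^n_T\succeq-M\one$ and $v^n_T\to\xi$. By Lemma \ref{ltg}, the strategies $v^n+M\one$ are solvent. By Theorem \ref{closed}, $\xi+M\one$ is the terminal value of a solvent strategy starting from $M\one$. So $\A$ is Fatou-closed. Lemma \ref{sep}(a) completes the proof of Theorem \ref{ftap}. Lemma \ref{sep}(b), applied to $\xi-x$, completes that of Theorem \ref{nf}. \qed

\section{The proof of Theorem \ref{nb}}

Assume (ii). By adding $M$ bonds to the endowment and to the claim, we may suppose $\xi\in K_T$. Let
\[
\tau_n=\inf\{t:S^1_t\le1/n\},\qquad\xi_n=\xi1_{\{\tau_n=\infty\}}.
\]
Then $\xi_n\to\xi$ almost surely. Before $\tau_n$, a consistent local price system $Z$ is dominated by a constant multiple of the martingale $Z^1X^1$. Since $Z_{\tau_n\wedge T}$ is integrable, $Z^{\tau_n}$ is of class (D). It is therefore a consistent price system for $S^{\tau_n}$. So the stopped market satisfies the hypothesis of Theorem \ref{nf}.

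Let $Z$ be any consistent price system for the stopped market. We claim that
\begin{equation}\label{stopped}
\E\ip{Z_T}{\xi_n}\le\ip{Z_0}{x}.
\end{equation}
By \eqref{scale} there is such a system with values in $\inte K^*$. Adding a small multiple of it, we may assume $Z_{\tau_n}/p_{\tau_n}\in\inte C$ on $\{\tau_n\le T\}$.

For each integer $q$ let $\check Z^{(q)}$ be a consistent local price system for $C_{1/q}$. On $\{\tau_n\le T\}$ choose an $\F_{\tau_n}$-measurable integer $q$ with $(Z_{\tau_n}/p_{\tau_n})\,C_{3/q}\subseteq C$. Put
\[
\bar Z_t=Z_t\quad(t\le\tau_n),\qquad\bar Z_t=Z_{\tau_n}\check Z^{(q)}_t/\check Z^{(q)}_{\tau_n}\quad(t>\tau_n).
\]
Quotients of non-zero elements of $C_{1/q}$ lie in $C_{3/q}$, so $\bar Z$ is $K^*$-valued. Each $\bar Z^kX^i$ is a non-negative $\sigma$-martingale, hence a local martingale. Conditioning on $\F_{\tau_n}$ shows that $\bar Z^1X^1$ has constant expectation. So $\bar Z$ is a consistent local price system for $S$, and
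\[
\E\ip{Z_T}{\xi_n}\le\E\ip{\bar Z_T}{\xi}\le\ip{Z_0}{x}.
\]
This proves \eqref{stopped}.

By Theorem \ref{nf} and Lemma \ref{ltg}, a solvent strategy in the stopped market leads from $x$ to $\xi_n$. Discarding its position at $\tau_n$ gives a solvent strategy for $S$ with the same terminal value. Theorem \ref{closed} applies, because consistent local price systems are deflators. It gives a solvent strategy leading from $x$ to $\xi$. \qed

\section{The proof of Theorem \ref{class}}

\subsection*{At most one non-trivial bloc}

Let $I_2,\dots,I_m$ be singletons, so that $H\bullet X=(H^{(1)}\cdot X^{(1)})e_1$. We use two compactness results.
\begin{itemize}
\item[(A)] (\cite{CS06}, Proposition 3.4.) Suppose the total variations of a sequence of predictable processes of finite variation are bounded in $L^1$ under an equivalent measure. Then forward convex combinations converge almost surely, at all times, to a predictable process of finite variation.
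\item[(B)] (\cite{DS99}, Theorem D.) Let $N$ be a local martingale, and let the integrals $H^n\cdot N$ be bounded below by one integrable random variable. Then there are forward convex combinations $G^n$ of the $H^n$ such that $V_t=\lim_{r\downarrow t,\,r\in\mathbb Q}\lim_n(G^n\cdot N)_r$ exists and is a supermartingale with $V_0\le0$. Moreover, there is an $N$-integrable $H$ such that $H\cdot N-V$ is non-decreasing.
\end{itemize}

By Lemma \ref{sep}(b), it suffices to prove Fatou-closedness for weakly admissible strategies. Let $v^n=g^ne_1+A^n+B^n$, with $g^n=H^n\cdot X^{(1)}$, be such strategies. Suppose that $v^n_T\succeq-M\one$ and $v^n_T\to\xi$. By Lemma \ref{easy},
\begin{equation}\label{wadm}
\ip{Z}{v^n+M\one}\ge0\qquad\text{for every consistent price system }Z.
\end{equation}

Fix a strictly consistent $Z$. The closure of almost every path of $Z/p$ is a compact subset of $\inte C$. So there is a random variable $\delta>0$ with $\Theta^n_T\ge\delta\Var_T\varphi^n$, where $\varphi^n=A^n+B^n_-$ and $\Theta^n$ is the cost process in \eqref{ibp}. By Lemma \ref{easy}, $\E[\delta\Var_T\varphi^n]$ is bounded.

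Passing to convex combinations and using (A), we may assume that $\sup_n\Var_T\varphi^n<\infty$ and that $\varphi^n\to\varphi$ at all times. The limit is again of the form $A+B_-$ for self-financing transfers $A,B$. Indeed, this property says that $\int\ip{ap}{d\varphi}$ is non-increasing for $a\in C$, where left jumps of $\varphi$ are priced at $p_-$ and right jumps at $p$. These integrals converge, as the paths of $p$ are uniform limits of step functions.

Let $Q$ have density $Z^1_T/Z^1_0$. Then $X^{(1)}$ and $\ip Z\one/Z^1$ are $Q$-martingales. The process $\Phi_t=\sup_n\Var_t\varphi^n$ is predictable, increasing and finite, hence locally bounded (\cite{DM82}, VIII.11). From \eqref{wadm} and $\ip{Z}{\Delta B^n}\le0$ we get
\[
g^n\ge-(M+\Phi)\ip Z\one/Z^1.
\]
So there are stopping times $0=\tau_0\le\tau_1\le\dots\le T$ with $\p[\tau_j=T]\to1$ such that, for each $j$, the processes $(g^n)^{\tau_j}$ have a common $Q$-integrable lower bound. We may assume that $g^n_{r\wedge\tau_j}$ converges for all $j$ and all $r\in\T$.

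Apply (B) to each stopped sequence, continued as a constant after $T$. We obtain supermartingales $V^j$ and integrands $G^{[j]}$. The $V^j$ determine a single process $V$ which equals $V^j$ on $[0,\tau_j)$ and on $\{\tau_j=T\}$. Also
\[
V^j_{\tau_j}=\lim_ng^n_{\tau_j}\ge V^{j+1}_{\tau_j}.
\]
The inequality is Lemma \ref{lim}, used under $Q$ after adding a martingale that makes the processes $(g^n)^{\tau_{j+1}}$ non-negative. Put $H=\sum_jG^{[j]}1_{(\tau_{j-1},\tau_j]}$ and $g=H\cdot X^{(1)}$. Induction on $j$ gives $g\ge V^j$ on $[\tau_{j-1},\tau_j]$. Hence $g\ge V$.

Since $g^n_Te_1+\varphi^n_T\succeq v^n_T$, we have $g_Te_1+\varphi_T\succeq\xi$. Thus $v_t=g_te_1+\varphi_{t+}$ for $t<T$, completed by $v_T=\xi$, is a strategy starting from $0$. For every consistent price system $Z'$, \eqref{wadm} gives $\ip{Z'_r}{g^n_re_1+\varphi^n_r+M\one}\ge0$. Letting $n\to\infty$ and then $r\downarrow t$ shows that $v$ is weakly admissible. This proves (i) $\Rightarrow$ (ii).

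\subsection*{Two non-trivial blocs}

Suppose that $I_1$ and $I_2$ each contain at least two assets. In the following market the same bet is offered in both blocs. Taking it on opposite sides moves wealth from one bloc to the other at a favourable rate. This can be done arbitrarily fast, but not instantly.

Let $T=1$. Let $\vartheta$ be exponential with parameter $2$, and let $\kappa\in\{0,1\}$ be an independent fair coin, revealed at time $\vartheta$. In the filtration so generated,
\[
N_t=1_{\{\vartheta\le t,\ \kappa=0\}}-t\wedge\vartheta
\]
is a martingale with $|N|\le1$. For $k=1,2$, let two assets of $I_k$ have relative prices $X^i=(1\pm N/2)/|I_k|$. All other $X^i$ are constant, equal to the reciprocal of the size of their bloc.

Let $p_t$ be proportional to $(1,q,1,\dots,1)$ on $\{\vartheta\le t,\kappa=0\}$, and to $\one$ otherwise. Fix $a\in\inte C$. If $q>1$ is close enough to $1$, then $Z\equiv a$ is a strictly consistent price system. Put
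\[
\alpha=1/(1+\la^{21}),\qquad x=e_2-\alpha qe_1.
\]
Note that $x\in K_T$ on $\{\vartheta\le1,\kappa=0\}$.

For $0<\delta<1$ the process $v_t=(1+N_{t\wedge\delta}/\delta)\,x$ is a bounded strategy without transfers. Its terminal value is
\begin{itemize}
\item zero on $\{\vartheta>\delta\}$;
\item a non-negative multiple of $x$, hence solvent, on $\{\vartheta\le\delta,\kappa=0\}$;
\item a multiple of $x$ with factor in $[0,1]$ on $\{\vartheta\le\delta,\kappa=1\}$.
\end{itemize}
For every consistent price system, $\ip Zv$ is a martingale. Therefore
\[
\ip{Z_0}{x}\ge-\E\big[|\ip{Z_T}{x}|1_{\{\vartheta\le\delta\}}\big].
\]
Letting $\delta\to0$ we obtain
\begin{equation}\label{dualineq}
\ip{Z_0}{x}\ge0.
\end{equation}

Now let $v=y+H\bullet X+A+B$ be any strategy with $v_T\in K_T$. The vector $b=(1+\la^{2k})_{k\le m}$ belongs to $C$. On $\{\kappa=1\}$ the process $p$ is constant and proportional to $\one$, so there
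\[
0\le\ip{b}{v_T}\le\ip by+\ip{b}{(H\bullet X)_T}.
\]
Before $\vartheta$ the process $H\bullet X$ coincides with a deterministic c\`adl\`ag function $h$ with $h(0)=0$. On $\{\kappa=1,\vartheta\le1\}$ the process $X$ does not jump at $\vartheta$ and is constant afterwards, so $(H\bullet X)_T=h(\vartheta-)$. The event $\{\kappa=1,\vartheta\le\delta\}$ has positive probability for every $\delta>0$. Hence
\begin{equation}\label{primalineq}
\ip by\ge0.
\end{equation}
But $\ip bx=1-q<0$. So \eqref{primalineq} fails for $y=x+\gamma\one$ when $\gamma>0$ is small. Together with \eqref{dualineq} this proves the last assertion of the theorem, and with it (ii) $\Rightarrow$ (i). \qed

\begin{remark}\label{rem}
\rm Take $m=2$ in the example, and put $\bar\alpha=1+\la^{12}$, so that $C=\{z\ge0:\alpha z^1\le z^2\le\bar\alpha z^1\}$.

(a) {\it The fundamental theorem fails at a fixed cost, even in robust form.} Add an initial period $[-1,0)$ without randomness, in which $X$ is constant and $p^2/p^1=r$, where $\alpha<\bar\alpha r<\alpha q$. Since $\alpha q<a^2/a^1<\bar\alpha$, we have $r<1$. A consistent price system would be constant on $[-1,0]$ with $Z^2/Z^1<\alpha q$. This contradicts \eqref{dualineq}, so none exists.

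On the other hand, $b^2/b^1=\alpha\in(\alpha r,\bar\alpha r)$. Hence $z=b+\theta a\in K^*_{-1}$ for small $\theta>0$. Let a strategy lead from $\gamma\one$ to $f\one$ with $f\ge0$, and let $y=v_{0-}+\Delta A_0$. Then $\ip zy\le\gamma\ip z\one$, and $\ip by\ge0$ by \eqref{primalineq}. Also $\ip ay\ge\ip a\one\E[f]$. No admissibility is needed for this: up to $\vartheta$ every integrand for $N$ is a deterministic, Lebesgue integrable function, so every $H\bullet X$ is a martingale.

Thus $\E[f]$ is at most a constant times $\gamma$, and NFLVR holds. The conditions on $r$, $q$ and $a$ are strict, so NFLVR persists for slightly smaller costs.

(b) {\it Theorem \ref{nf} fails for time-dependent costs.} Keep $p$ constant instead. On $\{\kappa=0\}$, let $\la^{21}>0$ drop at time $\vartheta$ to a smaller positive value $\la'$. Then $Z\equiv\one$ is consistent for all costs. With $q=(1+\la^{21})/(1+\la')$, the proofs of \eqref{dualineq} and \eqref{primalineq} are unchanged.
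\end{remark}

\section{Appendix}

Let $U^n$ be non-negative c\`adl\`ag supermartingales with $\sup_nU^n_0<\infty$, and suppose that $U^n_r\to\bar U_r$ almost surely for each $r\in\T$. By Fatou's lemma, $\bar U$ is a supermartingale on $\T$. Hence $U_t=\bar U_{t+}$ for $t<T$ and $U_T=\bar U_T$ define a c\`adl\`ag supermartingale. The first lemma is of a known type (compare \cite{CzS16}). The second is the tool for Step 4 above.

\begin{lemma}\label{lim}
Up to evanescence, $U\le\liminf_nU^n$ on $[0,T]$, and ${}^pU\le\liminf_nU^n_-\le U_-$ on $(0,T]$.
\end{lemma}

\begin{proof}
By the section theorems it suffices to check the inequalities at stopping times and predictable times, respectively. Given $\tau\le T$, take stopping times $\tau_j\downarrow\tau$ with finitely many values in $\T$ and with $\tau_j>\tau$ on $\{\tau<T\}$. Fatou's lemma, first in $n$ and then in $j$, gives $\liminf_nU^n_\tau\ge U_\tau$.

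Let $\tau>0$ be predictable and put $\ell=\liminf_nU^n_{\tau-}$. From $U^n_{\tau-}\ge\E[U^n_\tau|\F_{\tau-}]$ we get $\ell\ge\E[U_\tau|\F_{\tau-}]$. For $r\in\T$ we have $\E[U^n_{\tau-}|\F_r]\le U^n_r$ on $\{r<\tau\}$. So $\ell$ is integrable and $\E[\ell|\F_r]\le\bar U_r$ on $\{r<\tau\}$. Letting $r\uparrow\tau$ pathwise gives $\ell\le U_{\tau-}$.
\end{proof}

\begin{lemma}\label{key}
Let $D\subseteq\Omega\times(0,T]$ be predictable. Let $G^n=1_D\cdot G^n$ and $G=1_D\cdot G$ be semimartingales with $G^n\to G$ uniformly in probability. Suppose that $|\Delta G^n|\le W+W_-$ for a non-negative supermartingale $W$. If every $G^n-1_D\cdot U^n$ is non-decreasing, then so is $G-1_D\cdot U$.
\end{lemma}

\begin{proof}
Along a subsequence the convergence is almost surely uniform. Let $\tau$ be the first time at which $\sup_n|G^n|$ or $W$ exceeds a given level. Replacing $D$ by $D\cap(0,\tau]$ and stopping $G^n$ and $G$ at $\tau$, we may assume that $\sup_{n,t}|G^n_t|$ is integrable. Put $L^n=U^n-G^n$ and $L=U-G$. Then
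\[
L^n=U^n_0+1_{D^c}\cdot U^n-(\text{a non-decreasing process}).
\]
Below, a local supermartingale means a local martingale minus an adapted non-decreasing process.

Let $\mathcal E$ be a positive bounded martingale with $1_{D^c}\cdot\mathcal E=0$. Its covariation with $1_{D^c}\cdot U^n$ vanishes. By integration by parts, $\mathcal EL^n$ is a local supermartingale. These processes have a common integrable lower bound, so they are supermartingales. By Fatou's lemma, $\mathcal EL$ is a supermartingale too. Consequently $\mathcal E_-\cdot L+[\mathcal E,L]$ is a local supermartingale. By stopping, this last statement extends to locally bounded $\mathcal E$.

Now let $N$ be any martingale which is bounded and bounded away from zero. Take for $\mathcal E$ the stochastic exponential of $(1_D/N_-)\cdot N$. Integrating $1_DN_-/\mathcal E_-$ against $\mathcal E_-\cdot L+[\mathcal E,L]$, we find that $N_-\cdot L'+[N,L']$ is a local supermartingale, where $L'=1_D\cdot L$. Hence so is $NL'$.

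The case $N=1$ shows that, after a localisation not depending on $N$, we may assume $\sup_t|L'_t|$ to be integrable. Then $NL'$ is a supermartingale, and
\[
\E[N_T(L'_t-L'_s)]\le0\qquad(s<t).
\]
Take $N_T=\ve+1_{\{L'_t>L'_s\}}$ and let $\ve\to0$. This gives $L'_t\le L'_s$ almost surely. Since $L'=1_D\cdot U-G$, the lemma follows.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AS94} J.-P.~Ansel and C.~Stricker. Couverture des actifs contingents et prix maximum. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 30 (1994).
\bibitem{BLT14} B.~Bouchard, E.~L\'epinette and E.~Taflin. Robust no-free lunch with vanishing risk, a continuum of assets and proportional transaction costs. {\it Stochastic Process. Appl.} 124 (2014).
\bibitem{BS99} W.~Brannath and W.~Schachermayer. A bipolar theorem for $L^0_+(\Omega,\F,\p)$. {\it S\'eminaire de Probabilit\'es} XXXIII (1999).
\bibitem{CS06} L.~Campi and W.~Schachermayer. A super-replication theorem in Kabanov's model of transaction costs. {\it Finance Stoch.} 10 (2006).
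\bibitem{CzS16} C.~Czichowsky and W.~Schachermayer. Strong supermartingales and limits of nonnegative martingales. {\it Ann. Probab.} 44 (2016).
\bibitem{DS94} F.~Delbaen and W.~Schachermayer. A general version of the fundamental theorem of asset pricing. {\it Math. Ann.} 300 (1994).
\bibitem{DS99} F.~Delbaen and W.~Schachermayer. A compactness principle for bounded sequences of martingales with applications. {\it Progr. Probab.} 45 (1999). Reprinted as Chapter 15 of \cite{DS06}.
\bibitem{DS06} F.~Delbaen and W.~Schachermayer. {\it The Mathematics of Arbitrage}. Springer, 2006.
\bibitem{DM82} C.~Dellacherie and P.-A.~Meyer. {\it Probabilities and Potential B}. North-Holland, 1982.
\bibitem{ES06} I.~Evstigneev and K.~Schenk-Hopp\'e. The von Neumann--Gale growth model and its stochastic generalization. In {\it Handbook on Optimal Growth 1}, Springer, 2006.
\bibitem{GK12} J.~Gr\'epat and Y.~Kabanov. Small transaction costs, absence of arbitrage and consistent price systems. {\it Finance Stoch.} 16 (2012).
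\bibitem{GLR12} P.~Guasoni, E.~L\'epinette and M.~R\'asonyi. The fundamental theorem of asset pricing under transaction costs. {\it Finance Stoch.} 16 (2012).
\bibitem{GRS10} P.~Guasoni, M.~R\'asonyi and W.~Schachermayer. The fundamental theorem of asset pricing for continuous processes under small transaction costs. {\it Ann. Finance} 6 (2010).
\bibitem{JK95} E.~Jouini and H.~Kallal. Martingales and arbitrage in securities markets with transaction costs. {\it J. Econom. Theory} 66 (1995).
\bibitem{K99} Y.~Kabanov. Hedging and liquidation under transaction costs in currency markets. {\it Finance Stoch.} 3 (1999).
\bibitem{KS02} Y.~Kabanov and C.~Stricker. Hedging of contingent claims under transaction costs. In {\it Advances in Finance and Stochastics}, Springer, 2002.
\bibitem{Ka04} J.~Kallsen. $\sigma$-localization and $\sigma$-martingales. {\it Theory Probab. Appl.} 48 (2004).
\bibitem{Kr96} D.~Kramkov. Optional decomposition of supermartingales and hedging contingent claims in incomplete security markets. {\it Probab. Theory Related Fields} 105 (1996).
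\bibitem{Ku25} C.~K\"uhn. The fundamental theorem of asset pricing with and without transaction costs. {\it Math. Finance} 35 (2025). arXiv:2307.00571.
\bibitem{KM22} C.~K\"uhn and A.~Molitor. Semimartingale price systems in models with transaction costs beyond efficient friction. {\it Finance Stoch.} 26 (2022).
\bibitem{S04} W.~Schachermayer. The fundamental theorem of asset pricing under proportional transaction costs in finite discrete time. {\it Math. Finance} 14 (2004).
\bibitem{S13} W.~Schachermayer. Admissible trading strategies under transaction costs. {\it S\'eminaire de Probabilit\'es} XLVI (2014).
\bibitem{S14} W.~Schachermayer. The super-replication theorem under proportional transaction costs revisited. {\it Math. Financ. Econ.} 8 (2014). arXiv:1405.1266.
\bibitem{Y98} J.-A.~Yan. A new look at the fundamental theorem of asset pricing. {\it J. Korean Math. Soc.} 35 (1998).
\bibitem{YH52} K.~Yosida and E.~Hewitt. Finitely additive measures. {\it Trans. Amer. Math. Soc.} 72 (1952).
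\end{thebibliography}

\end{document}
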